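# Six weighted projective degenerations of Fano threefolds, by leading monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lee's main theorem asserts that six weighted projective threefolds have $\mathbb Q$-Gorenstein smoothings to Fano threefolds of Picard number one. We give a short proof. In each case we write down rational functions that map into a limit of the required Fano threefolds, and we compute their leading monomials.

## 1. Introduction

We work over $\mathbb C$. Consider a smooth Fano threefold whose Picard group is generated by an ample class $H$, and put $\delta=H^3$. It has *type $V_\delta$* if $-K=2H$, and *type $Y_g$* if $-K=H$ and $\delta=2g-2$.

A *$\mathbb Q$-Gorenstein smoothing* of $X$ to a given type is a flat projective family $\mathcal X$ over a smooth curve, with $\mathcal X$ normal and $K_{\mathcal X}$ $\mathbb Q$-Cartier, in which one fibre is $X$ and all others have that type.

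**Theorem** (Chen–Lee [CL, Theorem 1.1]). *Each of the following spaces has a $\mathbb Q$-Gorenstein smoothing to the indicated type.*

| Case | $X$ | Type | $\delta$ | $n$ |
|---|---|---|---|---|
| 1 | $\mathbb P(12,18,5,25)$ | $V_1$ | 1 | 30 |
| 2 | $\mathbb P(4,8,3,9)$ | $V_2$ | 2 | 12 |
| 3 | $\mathbb P(3,18,14,49)$ | $V_2$ | 2 | 42 |
| 4 | $\mathbb P(5,10,6,9)$ | $Y_6$ | 10 | 30 |
| 5 | $\mathbb P(2,18,45,25)$ | $Y_{10}$ | 18 | 90 |
| 6 | $\mathbb P(2,22,33,9)$ | $Y_{12}$ | 22 | 66 |

The order of the weights and the integer $n$ are chosen for the proof. In each row, $n^3$ divided by the product of the weights equals $\delta$.

### Previous work

DeVleming, Li and Torres [DLT] proved a local-to-global theorem for deformations of weighted projective threefolds. They also smoothed $\mathbb P(2,3,3,4)$ and $\mathbb P(2,12,21,49)$ to cubic threefolds.

The only earlier proof of the Theorem that I know is in [CL]. It treats Case 1 by equations. For the other cases it constructs local smoothings along the singular curves and at their endpoints, and glues them using cohomology vanishing. It then identifies the smooth fibre, by extending a divisor class in Cases 2 and 3 and by the monodromy of vanishing cycles in Cases 4–6.

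### What is new

We start from the smooth threefolds and degenerate them, so the type of the smooth fibre is known from the outset. One criterion, Proposition 2, covers all six cases. The proof needs no analysis of the singularities of $X$, no gluing, no obstruction computation and no monodromy computation. An abstract smoothing theorem is used once, in Case 6, for a well-known threefold with isolated terminal singularities. Case 1 is essentially as in [CL].

The proof also avoids a step of [CL] that I could not verify. Their genus 12 argument passes through a quasismooth hypersurface $X_{11}\subset\mathbb P(1,2,2,3,9)$. Along its $A_2$-curve $\mathbb P(3,9)$, adjunction gives $\det N=\mathcal O(-6)$. The smoothing parameters should then have degrees $-12$ and $-18$, rather than the degrees $6$ and $9$ used there.

Degeneration to an algebra of leading monomials is a standard technique [CHV, An]. Veronese embeddings and composition of degenerations are used in [DLT, §5]. The formulas in §3 and §4 were suggested by the "Jerry" equations of [BRS] and the apolar varieties of [BR]. No result of these papers, or of [CL], is used.

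### Results used

Besides standard facts such as Riemann–Roch and Kawamata–Viehweg vanishing, we use the following.

**(A) Classical models** [IP, Mu]. In the following models, $H=\mathcal O(1)$.

- A general sextic in $\mathbb P(1,1,1,2,3)$ has type $V_1$. A general quartic in $\mathbb P(1,1,1,1,2)$ has type $V_2$.
- A general section of $\mathrm{Gr}(2,5)\subset\mathbb P^9$ by two hyperplanes and a quadric has type $Y_6$.
- Let $\gamma,\alpha_i,\beta_i$ ($i=1,2,3$) be a basis of $(\mathbb C^7)^*$, and put
$$\Omega=\gamma\wedge\textstyle\sum\alpha_i\wedge\beta_i+\alpha_1\wedge\alpha_2\wedge\alpha_3+\beta_1\wedge\beta_2\wedge\beta_3 .$$
The planes $\Pi$ with $\Omega(\Pi,\Pi,\cdot)=0$ form the *$G_2$-variety* in $\mathrm{Gr}(2,7)$. It is a smooth fivefold spanning a $\mathbb P^{13}$, with Picard group generated by $\mathcal O(1)$. Its general section by two hyperplanes has type $Y_{10}$.

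Also, $-K$ is very ample on a threefold of type $Y_{12}$.

**(B) Hironaka's lemma** [Ha, III.9.12]. Let $A$ be a local ring of a variety and let $t\in A$. Suppose that $tA$ has a unique minimal prime $\mathfrak p$, that $t$ generates $\mathfrak pA_{\mathfrak p}$, and that $A/\mathfrak p$ is normal. Then $tA=\mathfrak p$ and $A$ is normal.

**(C) Castelnuovo's bound** [GLP]. The ideal sheaf of a smooth irreducible nonplanar curve of degree $k$ in $\mathbb P^3$ is $(k-1)$-regular.

**(D) Terminal Fano threefolds.** A Fano threefold with Gorenstein terminal singularities has a flat deformation over a disc whose other fibres are smooth Fano threefolds [Na]. The Picard number and $(-K)^3$ are constant in this family [JR].

Only Case 6 uses (C) and (D).

## 2. The criterion

Fix a row of the table. Grade $S=\mathbb C[a,b,c,d]$ by the four weights, in the order listed. For a graded algebra $R$, let $R^{(k)}$ be the sum of its pieces of degree divisible by $k$. Then $X=\operatorname{Proj}S^{(n)}$, and $X$ has degree $\delta$ with respect to $\mathcal O_X(n)$.

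### Limits

Let $\mathbf P=\mathbb P(k_0,\dots,k_N)$. A *model* in $\mathbf P$ is a smooth subvariety of the required type that has degree $\delta$ with respect to $\mathcal O(1)$. On a model, $\mathcal O(1)$ is numerically equivalent to $H$. So all models have the same Hilbert polynomial, by Riemann–Roch. They form an open subset of the Hilbert scheme, because the type is invariant in smooth families.

A *limit* is a subscheme in the closure of this open set. The set of limits is compact.

Let $\varphi=(\varphi_0,\dots,\varphi_N)$ be a nonzero tuple of homogeneous elements of $\mathbb C(a,b,c,d)$, with $\deg\varphi_i=nk_i$. Call $\varphi$ *admissible* if the image of $\varphi:\mathbb C^4\dashrightarrow\mathbf P$ lies in some limit.

**Lemma 1.**

(i) *If admissible tuples converge to a nonzero tuple $\varphi$ of the same degrees, pointwise on a Zariski dense set, then $\varphi$ is admissible.*

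(ii) *Let $\Sigma\subset\mathbf P$ be irreducible of dimension $3+r$. Suppose that $r$ general forms of certain degrees cut out a model on $\Sigma$. If forms $f_1,\dots,f_r$ of those degrees cut out a set $D\subset\Sigma$ of dimension at most $3$, then $D$ lies in a limit.*

*Proof.* (i) Choose a limit containing the image of each tuple, and pass to a convergent subsequence of these limits. The resulting limit contains the image of $\varphi$, since the universal family is closed.

(ii) Take general forms $g_i$ and consider $\{(1-t)f_i+tg_i=0\text{ for all }i\}\subset\Sigma\times\mathbb A^1$. Its general fibre is a model. Every component has dimension at least $4$, so none lies over $t=0$. Hence $D$ lies in the flat limit at $t=0$. ∎

### Leading monomials

Choose two rational linear forms $\nu,\nu'$ on the exponents of Laurent monomials. The *leading monomial* of a polynomial is the one with smallest $\nu$, then smallest $\nu'$, with remaining ties broken lexicographically. Write $\bar f$ for the sum of the terms of $f$ with smallest $\nu$. Extend both notions multiplicatively to rational functions.

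For an algebra $R$ generated by homogeneous rational functions, let $\operatorname{in}R$ be the algebra spanned by the leading monomials of its nonzero homogeneous elements. For homogeneous $f_1,\dots,f_r$ we have
$$\operatorname{in}\mathbb C[f_1,\dots,f_r]\supseteq\operatorname{in}\mathbb C[\bar f_1,\dots,\bar f_r].\tag{1}$$
Indeed, it suffices to consider nonzero elements $g=\Phi(\bar f_1,\dots,\bar f_r)$ with $\Phi$ homogeneous for both the degree and $\nu$. The lowest part of $\Phi(f_1,\dots,f_r)$ is then $g$. It is also clear that $\operatorname{in}(R^{(n)})=(\operatorname{in}R)^{(n)}$.

**Proposition 2.** *If $\varphi$ is admissible and $\operatorname{in}\mathbb C[\varphi]\supseteq S^{(n)}$, then $X$ has a $\mathbb Q$-Gorenstein smoothing to the required type.*

*Proof.* Append finitely many homogeneous polynomials in the $\varphi_i$ to $\varphi$, so that the leading monomials of the entries include generators of $S^{(n)}$. This embeds $\mathbf P$ as a graph in a larger weighted projective space, so the tuple remains admissible.

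Let $\psi_i$ be the leading term of $\varphi_i$, or $0$ if $\varphi_i=0$. Finitely many comparisons of monomials can be realized by a single integral weight. So, for suitable integers $l_1,\dots,l_4$ and $r_i$,
$$t^{-r_i}\varphi_i(t^{l_1}a,t^{l_2}b,t^{l_3}c,t^{l_4}d)\longrightarrow\psi_i\qquad(t\to0).$$
The tuples on the left are admissible, because diagonal automorphisms of $\mathbf P$ permute the limits. By Lemma 1(i), some limit $W$ contains $X'=\operatorname{Proj}\mathbb C[\psi]$. In particular, $\deg X'\le\delta=\deg X$.

The monomial algebras $S^{(n)}\subseteq\mathbb C[\psi]$ have the same exponent lattice, namely all exponents of degree divisible by $n$. The degrees of $X$ and $X'$ are the normalized volumes of the degree $n$ slices of their exponent cones. Hence the two cones coincide. So no $\psi_i$ has a negative exponent, $\mathbb C[\psi]=S^{(n)}$, and $X'=X$.

Choose a flat family $\mathcal X\subset\mathbf P\times\Delta$ over a smooth curve $\Delta$, with one fibre $W$ and all other fibres models. Then $\mathcal X$ is integral, and its Cartier divisor $W$ has pure dimension $3$. Since $W\supseteq X$ and their degrees agree, $W$ is supported on $X$ and is generically reduced. As $X$ is normal, (B) shows that $W=X$ and that $\mathcal X$ is normal.

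Finally, choose $k>0$ with $\mathcal O_{\mathbf P}(k)$ invertible, and let $L$ be its pullback to $\mathcal X$. Let $\iota\in\{1,2\}$ be the Fano index of the models. The divisor $kK_{\mathcal X}+\iota L$ is trivial on the smooth fibres, so it is linearly equivalent to a divisor supported on fibres. All fibres are integral, so such a divisor is Cartier. Thus $K_{\mathcal X}$ is $\mathbb Q$-Cartier. ∎

It remains to find $\varphi$ in each case. **In Cases 1–5, $\nu$ is the exponent of $c$ and $\nu'$ is the exponent of $d$.** We write $[ij]$ for the minor of a two-row matrix on columns $i$ and $j$.

## 3. Cases 1–4

Put $(p,q)=(5,6),(3,4),(7,3),(3,5)$ in Cases 1, 2, 3, 4 respectively. The weights have the form $(k,-k,0,0)$ modulo $p$ and $(0,0,l,-l)$ modulo $q$, with $k$ and $l$ units. Therefore
$$S^{(pq)}=\mathbb C[a^p,\ ab,\ b^p,\ c^q,\ cd,\ d^q].$$
Moreover, $(ab)^p$ and $d^q$ have the same degree. Define the homogeneous functions
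$$x=a^p,\qquad y=ab,\qquad z=b^p+d^q/a^p,\qquad s=c^q,\qquad e=cd,$$
and let $T=\mathbb C[x,y,z,s,e]$. The leading monomial of $z$ is $b^p$, and $xz-y^p=d^q$. Hence
$$\operatorname{in}T\supseteq S^{(pq)},\qquad e^q=s(xz-y^p).\tag{2}$$

### Cases 1 and 2

Here $n=pq$. Take $\varphi=(x,y,z,s,e)$. The equation in (2) is a sextic in $\mathbb P(2,1,3,1,1)$ in Case 1, and a quartic in $\mathbb P(1,1,2,1,1)$ in Case 2. So $\varphi$ is admissible by (A) and Lemma 1(ii), and Proposition 2 applies. ∎

### Cases 3 and 4

Here $n=2pq$. The degrees of $x,y,e$ are odd multiples of $n/2$, and those of $s,z$ are multiples of $n$. Thus
$$T^{(n)}=\mathbb C[x^2,\ xe,\ xy,\ e^2,\ ey,\ y^2,\ s,\ z].$$
We perturb these eight generators. Put
$$\beta=x^2,\qquad B_0=xe,\qquad B_1=xy,$$
$$A_0=e^2-\frac{Fy}{x},\qquad A_1=ey-\frac{FG}{x^2},\qquad A_2=y^2-\frac{Ge}{x},\qquad Z=\frac{A_1^2-A_0A_2}{s},$$
where
$$(F,G)=(sA_2^2,\,1)\ \text{ in Case 3},\qquad (F,G)=(s,\,A_0)\ \text{ in Case 4}.$$
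The definitions are not circular, since $A_2$ does not involve $F$ and $A_0$ does not involve $G$. All these functions are homogeneous. Let
$$R=\mathbb C[\beta,B_0,B_1,A_0,A_1,A_2,s,Z].$$

Since $\nu(e)=1$, $\nu(s)=q$ and $\nu(x)=\nu(y)=0$, we have in both cases
$$\bar F=sy^{p-3},\qquad \bar G=e^{q-3},\qquad \bar A_0=e^2,\qquad \bar A_1=ey,\qquad \bar A_2=y^2.$$
In the expansion
$$sZ=\frac{Ge^3+Fy^3}{x}-\frac{3FGey}{x^2}+\frac{F^2G^2}{x^4},$$
the last two terms have $\nu=2q-2$ and $\nu=4q-6$, both greater than $q$. So $\bar Z=(e^q+sy^p)/(sx)=z$, by (2). The lowest parts of the generators of $R$ are therefore the generators of $T^{(n)}$. By (1) and (2),
$$\operatorname{in}R\supseteq S^{(n)}.$$

We must show that $R$ is generated by an admissible tuple. The definitions give
$$\begin{aligned}
&\beta A_0=B_0^2-FB_1,\qquad \beta A_1=B_0B_1-FG,\qquad \beta A_2=B_1^2-GB_0,\\
&GA_0=B_1A_1-B_0A_2,\qquad sZ=A_1^2-A_0A_2.
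\end{aligned}\tag{3}$$

**Case 3.** Take $\varphi=(\beta,B_1,A_2,s,A_1,Z)$, which maps to $\mathbb P(1,1,1,1,2,3)$. Since $G=1$, the third and fourth relations express $B_0$ and $A_0$ as polynomials in $\varphi$. So $\mathbb C[\varphi]=R$.

The second and fifth relations become equations of degrees $3$ and $4$. On the locus $\beta=A_2=s=Z=0$ they read $B_1^3=A_1^2=0$. Their zero set thus misses an intersection of four hypersurfaces, and so has dimension at most $3$.

A general cubic eliminates the variable of weight $3$. Hence a general $(3,4)$ intersection is a general quartic in $\mathbb P(1,1,1,1,2)$, of type $V_2$. Lemma 1(ii) and Proposition 2 apply. ∎

**Case 4.** Let $\varphi$ consist of $Z$ and the ten minors of
$$\begin{pmatrix}F/x&e&y&x&0\\ e&y&G/x&0&x\end{pmatrix}.$$
Up to sign, these minors are $A_0,A_1,A_2,\beta,F,G$, together with $B_0$ and $B_1$ twice each. So $\mathbb C[\varphi]=R$.

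The image of $\varphi$ lies in the seven-dimensional cone $\Sigma\subset\mathbb P^{10}$ over $\mathrm{Gr}(2,5)$. More precisely, it lies in the subset $D$ cut out by three hyperplanes and a quadric:
$$[14]+[25]=[24]+[35]=[12]-[34]=0,\qquad [15]\,Z=[13]^2-[12][23].$$
Use $\beta,B_0,B_1,A_0,A_1,A_2,s,Z$ as coordinates on the intersection of these hyperplanes. The relations (3), with $F=s$ and $G=A_0$, hold on $D$, because the first four are Plücker relations. On $\beta=A_2=s=Z=0$ they force $B_0=0$, $B_1=0$, $A_0=0$ and $A_1=0$ in turn. So $\dim D\le3$.

A general section of $\Sigma$ by three hyperplanes projects isomorphically from the vertex onto a general section of $\mathrm{Gr}(2,5)$ by two hyperplanes. A general quadric section of it has type $Y_6$. Lemma 1(ii) and Proposition 2 apply. ∎

## 4. Cases 5 and 6

Put $(m,r)=(9,5)$ in Case 5 and $(m,r)=(11,3)$ in Case 6, so that $n=2mr$. Set
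$$u=a^m,\qquad v=ad,\qquad w=d^m=v^m/u.$$
The weights are $(2,0,0,-2)$ modulo $m$, so $S^{(m)}=\mathbb C[u,b,v,c,w]$. The degrees of these five generators, divided by $m$, are $(2,2,-2,0,0)$ modulo $r$. Hence $S^{(n/2)}$ is generated by
$$c,\quad w,\quad uv,\quad bv,\quad v^r,\quad b^{r-i}u^i\quad(0\le i\le r).\tag{4}$$

In each case we give functions $x_j$ of degree $n/2$ and $y_i$ of degree $n$, and check two things:

- every monomial in (4) lies in $\operatorname{in}\mathbb C[x_j,y_i]$;
- some tuple $\varphi$ with the same linear span as the products $x_jx_k$ and the $y_i$ is admissible.

Since $\mathbb C[\varphi]=\mathbb C[x_j,y_i]^{(n)}$, Proposition 2 then applies.

### Case 5

Put $\sigma=u/b$ and $\tau=c/(uv)$, both of degree $0$. Define
$$x_0=bv,\qquad x_1=x_0(\sigma+\tau),\qquad x_2=x_0\sigma\tau=c,$$
$$\lambda=\frac{x_0x_1}{\tau-\sigma},\qquad \mu=\frac{x_0^2}{b^5(\sigma-\tau)},\qquad y_i=b^5\sigma^i-\lambda\mu\,\tau^i\quad(0\le i\le5).$$

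*Leading monomials.* The lowest parts with respect to $c$ are
$$\bar x_0=bv,\quad \bar x_1=uv,\quad \bar x_2=c,\quad \bar y_0=b^5+v^4/u,\quad \bar y_i=b^{5-i}u^i\quad(i\ge1).$$
The leading monomial of $\bar y_0$ is $b^5$, and
$$\bar x_1\bar y_0-\bar x_0\bar y_1=v^5,\qquad v^5\bar y_0-\bar x_0^5=w.$$
By (1), we obtain every monomial in (4).

*Admissibility.* Let $\varphi$ be the tuple of minors of
$$\begin{pmatrix}1&\sigma&\sigma^2&\mu&\mu\tau&\mu\tau^2&\mu\tau^3\\
\lambda&\lambda\tau&\lambda\tau^2&b^5&b^5\sigma&b^5\sigma^2&b^5\sigma^3\end{pmatrix}.$$
They are $[1+i,\,4+j]=y_{i+j}$ for $0\le i\le2$ and $0\le j\le3$, and
$$\begin{gathered}
{[12]}=[46]=x_0x_1,\qquad [23]=[57]=x_1x_2,\qquad [13]=x_1^2,\\
[45]=x_0^2,\qquad [47]=x_1^2-x_0x_2,\qquad [56]=x_0x_2,\qquad [67]=x_2^2.
\end{gathered}$$
So they have the required span. They also satisfy
$$\begin{gathered}
{[23]}=[57],\qquad [13]=[47]+[56],\qquad [12]=[46],\\
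[27]=[36],\qquad [26]=[17],\qquad [25]=[34],\qquad [24]=[15].
\end{gathered}$$
Let $\theta_1,\dots,\theta_7$ be the coordinate forms on $\mathbb C^7$, and write $\theta_{ijk}=\theta_i\wedge\theta_j\wedge\theta_k$. The seven equations say that the row space $\Pi$ satisfies $\Omega(\Pi,\Pi,\cdot)=0$ for
$$\Omega=\theta_{123}+\theta_{247}+\theta_{256}-\theta_{346}-\theta_{157}.$$
This is the form in (A), with $\gamma=\theta_2$, $(\alpha_i)=(\theta_3,\theta_4,-\theta_6)$ and $(\beta_i)=(\theta_1,\theta_7,\theta_5)$. Thus $\varphi$ maps into the $G_2$-variety $\Sigma$.

The minors span a space of dimension at most $12$, while $\Sigma$ spans a $\mathbb P^{13}$. So the image of $\varphi$ lies in two distinct hyperplane sections of $\Sigma$. Each is a prime divisor, because $\mathcal O(1)$ generates $\operatorname{Pic}\Sigma$. Their intersection therefore has dimension $3$, and $\varphi$ is admissible by (A) and Lemma 1(ii). ∎

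### Case 6

Define
$$x_0=v^3,\qquad x_1=v^3+bv,\qquad x_2=uv,\qquad x_3=v^3+c,$$
$$Q=x_0x_2-x_1x_3,\qquad y_i=x_1^ix_2^{4-i}/Q\quad(0\le i\le3).$$

*Leading monomials.* Write each Laurent monomial as $u^iv^jb^kc^l$ with $i\in\frac1{11}\mathbb Z$, and take $\nu=-i$ and $\nu'=-j$. So the highest power of $u$ leads, and then the highest power of $v$. We have
$$\bar x_j=x_j,\qquad \bar Q=uv^4,\qquad \bar y_i=(b+v^2)^iu^{3-i}.$$
The linear span of the $x_j$ contains $v^3,bv,uv,c$. The difference $\bar y_i-b^iu^{3-i}$ is $v^2$ times a quadratic form in $v^2,b,u$, so it is a quadratic form in $v^3,bv,uv$. By (1), we obtain every monomial in (4) other than $w$. Finally,
$$x_0y_3-x_1^3=x_1^4x_3/Q$$
has leading monomial $v^{15}/(uv^4)=w$.

*Admissibility.* We use the following lemma. The threefold $V$ in its proof is well known; it is type (I) in [Pr, Theorem 1.2].

**Lemma 3.** *Let $C\subset\mathbb P^3$ be a smooth rational quintic that lies on no quadric. The quartics containing $C$ form a space of dimension $14$. The image of the map $\mathbb P^3\dashrightarrow\mathbb P^{13}$ given by any basis lies in a limit of models of type $Y_{12}$.*

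*Proof.* By (C), $\mathcal I_C(4)$ is globally generated and has $35-21=14$ independent sections. On the blowup $\widetilde V$ of $\mathbb P^3$ along $C$, let $L$ be the plane class and $E$ the exceptional divisor. Then $-K=4L-E$ is base point free, and $(-K)^3=64-40-2=22$. Let $\pi:\widetilde V\to V$ be the birational morphism to the anticanonical model.

The morphism $\pi$ contracts no divisor. Indeed, at least $20-16=4$ independent cubics contain $C$. They are irreducible, since $C$ lies on no quadric. None is singular along $C$, since an irreducible plane cubic cannot have five singular points. So $|3L-E|$ has no fixed component. A contracted curve $\Gamma$ has $(3L-E)\cdot\Gamma=-L\cdot\Gamma<0$, so it lies in the base locus of this system.

The morphism $\pi$ does contract a curve. The curve $C$ is embedded by a codimension two space $U$ of binary quintics in variables $\xi,\eta$. The four linear conditions $\xi g,\eta g\in U$ have a nonzero quartic solution $g$. The corresponding two planes meet in a 4-secant line of $C$, and $\pi$ contracts its proper transform.

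Thus $V$ is a Gorenstein terminal Fano threefold with Picard number one and $(-K)^3=22$. By (D), it deforms to smooth Fano threefolds with the same invariants. These have type $Y_{12}$, because $22$ is cube-free. Since $H^1(V,-K_V)=0$, the $14$ sections extend to nearby fibres and embed them as models. The image of $V$ lies in any limit obtained from these models as the parameter tends to $0$. ∎

The functions $x_0,\dots,x_3$ are algebraically independent, so we may regard them as coordinates on $\mathbb P^3$. On the smooth quadric $Q=0$, the plane $x_2=0$ cuts out the lines
$$\ell=\{x_1=x_2=0\},\qquad \ell'=\{x_2=x_3=0\}.$$
Let $C_0=4\ell+\ell'$, a divisor of bidegree $(4,1)$ on the quadric. The quartics containing $C_0$ form a space of dimension $10+h^0(\mathcal O(0,3))=14$, with basis
$$Qx_jx_k\quad(0\le j\le k\le3),\qquad x_1^ix_2^{4-i}\quad(0\le i\le3).\tag{5}$$
Dividing (5) by $Q$ gives the tuple $\varphi=(x_jx_k,\ y_i)$.

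The curve $C_0$ is a flat limit of smooth curves of bidegree $(4,1)$, which are rational quintics. Each of these is a flat limit of smooth rational quintics on no quadric. This follows by perturbing the parametrization, since satisfying a quadratic relation is a proper closed condition: $(1,t,t^4,t^3+t^5)$ satisfies none.

Hence there are curves $C_1,C_2,\dots$ as in Lemma 3 that converge to $C_0$ in the Hilbert scheme. Along a subsequence, their $14$-dimensional spaces of quartics converge. The limiting space consists of quartics containing $C_0$, so it is the span of (5).

Choose bases converging to (5), and divide them by $Q$. The resulting tuples are admissible by Lemma 3, and they converge to $\varphi$. By Lemma 1(i), $\varphi$ is admissible. This completes Case 6 and the proof of the Theorem. ∎

## References

[An] D. Anderson, *Okounkov bodies and toric degenerations*, Math. Ann. 356 (2013), 1183–1202.

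[BR] G. Brown, M. Reid, *Diptych varieties. II*, arXiv:1208.5858.

[BRS] G. Brown, M. Reid, J. Stevens, *Tutorial on Tom and Jerry: the two smoothings of the anticanonical cone over $\mathbb P(1,2,3)$*, EMS Surv. Math. Sci. 8 (2021), 25–38.

[CHV] A. Conca, J. Herzog, G. Valla, *Sagbi bases with applications to blow-up algebras*, J. Reine Angew. Math. 474 (1996), 113–138.

[CL] J. A. Chen, Y. Lee, *Weighted projective spaces admitting $\mathbb Q$-Gorenstein smoothings to Fano threefolds with Picard number one*, arXiv:2609.37268.

[DLT] K. DeVleming, J. Li, S. Torres, *Weighted projective degenerations of $\mathbb P^n$*, arXiv:2606.21660.

[GLP] L. Gruson, R. Lazarsfeld, C. Peskine, *On a theorem of Castelnuovo, and the equations defining space curves*, Invent. Math. 72 (1983), 491–506.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[IP] V. A. Iskovskikh, Yu. G. Prokhorov, *Fano Varieties*, Encyclopaedia Math. Sci. 47, Springer, 1999.

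[JR] P. Jahnke, I. Radloff, *Terminal Fano threefolds and their smoothings*, Math. Z. 269 (2011), 1129–1136.

[Mu] S. Mukai, *Biregular classification of Fano 3-folds and Fano manifolds of coindex 3*, Proc. Natl. Acad. Sci. USA 86 (1989), 3000–3002.

[Na] Y. Namikawa, *Smoothing Fano 3-folds*, J. Algebraic Geom. 6 (1997), 307–324.

[Pr] Yu. Prokhorov, *Singular Fano threefolds of genus 12*, arXiv:1508.04371.
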